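\documentclass[10pt,a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\CDc}{\mathsf{CD}}
\newcommand{\Co}{\mathsf{C}_0}
\newcommand{\oM}{\overline{\M}}
\newcommand{\od}{\overline{\dist}}
\newcommand{\om}{\overline{\m}}
\newcommand{\og}{\overline{g}}
\newcommand{\sk}{{\mathcal S}_\kappa}

\begin{document}

\title{A Short Proof of the Ricci Bounds for Euclidean and Spherical Cones}
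\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bacher and Sturm: a weighted Riemannian space satisfies $\CDc(N-1,N)$ and has diameter at most $\pi$ if and only if its $(\kappa,N)$-cone satisfies $\CDc(\kappa N,N+1)$. Euclidean, spherical and hyperbolic cones are treated at once, for all real $N\ge1$.

No analysis of optimal transport at the vertex is needed. A volume comparison shows that either the cone is a smooth space form, or no geodesic between regular points meets a vertex.
\end{abstract}

\section{Introduction}

The curvature-dimension condition $\CDc(K,N)$ of Sturm \cite{st} and Lott \& Villani \cite{lv} uses optimal transport to give a meaning to the bounds $\Ric\ge K$ and $\dim\le N$ on a metric measure space. Cones are among the first singular spaces on which one would like to test it. Bacher and Sturm \cite{bs} determined exactly when it holds for a cone over a weighted Riemannian manifold. We show that their theorem reduces directly to the smooth theory.

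\subsection{Statement of the Main Results}

A \emph{weighted Riemannian space} $(\M,\dist,\m)$ is a complete connected Riemannian manifold $(\M,g)$ of dimension $n\ge1$, without boundary, with its distance $\dist$ and a measure $\m=e^{-V}\vol$, where $V\in C^2(\M)$. For $\kappa\in\R$ let $\sk$ solve $f''=-\kappa f$, $f(0)=0$, $f'(0)=1$. Put $I=(0,\infty)$ if $\kappa\le0$ and $I=(0,\pi/\sqrt\kappa)$ if $\kappa>0$.

The \emph{$(\kappa,N)$-cone} $(\oM,\od,\om)$ arises from $\M\times\overline I$ by collapsing the fiber over each endpoint of $\overline I$ to a point, called a \emph{vertex}. The distance $\od((x,s),(y,t))$ is the third side of the triangle in the model plane of curvature $\kappa$ whose sides $s$ and $t$ enclose the angle $\dist(x,y)\wedge\pi$. The measure is $d\om(x,r)=d\m(x)\otimes\sk(r)^N dr$. For $\kappa=0$ this is the $N$-Euclidean cone, and for $\kappa=1$ the $N$-spherical cone.

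\begin{theorem}[Bacher--Sturm]\label{main}
For every weighted Riemannian space, every $\kappa\in\R$ and every real $N\ge1$, these two conditions are equivalent:
\begin{itemize}
\item[(i)] $(\M,\dist,\m)$ satisfies $\CDc(N-1,N)$ and $\diam(\M)\le\pi$.
\item[(ii)] $(\oM,\od,\om)$ satisfies $\CDc(\kappa N,N+1)$.
\end{itemize}
For $N>1$ the diameter bound in (i) may be omitted.
\end{theorem}

This is Theorem 3.10 of \cite{bs}. It contains Theorems 1.1, 1.2 and 1.4 of that paper as the cases $\kappa=0$ and $\kappa=1$.

Away from the vertices the cone is a weighted manifold whose curvature can be computed. The difficulty is that a transport might pass through a vertex. We remove it by the following alternative.

\begin{theorem}\label{alt}
Assume condition (i) of Theorem \ref{main}. Then one of the following holds.
\begin{itemize}
\item[(a)] Every geodesic of $\oM$ whose endpoints are not vertices avoids the vertices.
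\item[(b)] $N=n$, the cone is the simply connected $(n+1)$-dimensional space form of curvature $\kappa$, and $\om$ is a constant multiple of its volume.
\end{itemize}
\end{theorem}

In \cite{bs} the vertices are handled by proving that \emph{almost every} geodesic of an optimal transport with absolutely continuous source avoids them. That argument combines cyclical monotonicity, Ohta's theorem on uniqueness of antipodes \cite{oh} and Fubini's theorem. It is carried out once for Euclidean and once for spherical cones. Ketterer extended it to warped products \cite{ka}, and later proved a cone theorem for $\mathsf{RCD}^*$ spaces by means of Dirichlet forms and Bochner's inequality \cite{kb}. Here one inequality between volumes of balls, together with the equality case of Bishop's theorem, takes the place of these arguments.

Two smaller steps also become shorter. The two curvature computations of \cite{bs} merge into one application of the product rule. The entropy estimate used there for $N=1$ is replaced by a second use of the same volume comparison.

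The rigidity behind Theorem \ref{alt} is classical. It is Cheng's maximal diameter theorem \cite{ch}, known for weighted manifolds from Ruan \cite{ru}. The few lines in which we prove it follow Shiohama's argument with two disjoint balls \cite{sh}. Our contribution is the observation that it makes the singular part of the proof of Theorem \ref{main} unnecessary. In \cite{kb} the logic runs the other way: a nonsmooth maximal diameter theorem is deduced from the cone theorem.

\subsection{Basic Definitions and Notations}

Metric measure spaces are complete and separable, and their measures are locally finite with full support. We write $B_r(x)$ and $\overline B_r(x)$ for open and closed balls. A \emph{geodesic} is a distance minimizing curve $\gamma$ of constant speed, defined on $[0,1]$. Its length is $|\dot\gamma|$, and $e_t(\gamma):=\gamma_t$.

A probability measure $\nu$ on the set of geodesics is an \emph{optimal path measure} if $(e_0,e_1)_*\nu$ minimizes $\int\dist^2\,d\mathsf q$ among all couplings $\mathsf q$ of its marginals. In a geodesic space, any two probability measures with finite second moments are joined by such a $\nu$, and $t\mapsto(e_t)_*\nu$ is then a geodesic for the $\mathsf L^2$-Wasserstein distance. The normalized restriction of $\nu$ to a set of positive measure is again optimal. See \cite[Part I, Lemma 2.11]{st} and \cite[Theorem 4.6 and Chapter 7]{vi}.

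On a weighted manifold, complete or not, the \emph{$N$-Ricci tensor} for $N>n$ is
\begin{equation}\label{ricN}
\Ric^N:=\Ric+\Hess\,V-\frac{dV\otimes dV}{N-n}=\Ric-(N-n)\,\frac{\Hess\,u}{u},
\qquad\text{where }\m=u^{N-n}\,\vol.
\end{equation}
For $N=n$, the bound $\Ric^N\ge K$ means that $V$ is locally constant and $\Ric\ge K$. For $N<n$ it is understood to fail.

\subsection{The Curvature-Dimension Condition}

For $t\in(0,1)$ and $N>1$ put
$$\tau^{(t)}_{K,N}(\theta):=t^{1/N}\left(\frac{\mathcal S_{K/(N-1)}(t\theta)}{\mathcal S_{K/(N-1)}(\theta)}\right)^{1-1/N},$$
read as $t$ if $\theta=0$ and as $\infty$ if $K\theta^2\ge(N-1)\pi^2$. We use $N=1$ only with $K=0$, and then $\tau^{(t)}_{0,1}:=t$.

\begin{definition}
A metric measure space satisfies $\CDc(K,N)$ if any two probability measures $\rho_0\m$, $\rho_1\m$ with finite second moments admit an optimal coupling $\mathsf q$ and a connecting Wasserstein geodesic $(\rho_t\m)_{t\in[0,1]}$ such that, for all $t\in(0,1)$ and $N'\ge N$,
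\begin{equation}\label{CD}
\int\rho_t^{1-1/N'}d\m\ge\int\Big[\tau^{(1-t)}_{K,N'}(\dist(x,y))\,\rho_0(x)^{-1/N'}+\tau^{(t)}_{K,N'}(\dist(x,y))\,\rho_1(y)^{-1/N'}\Big]\,d\mathsf q(x,y).
\end{equation}
\end{definition}

We rely on two groups of classical facts, neither of which concerns cones. The first describes the condition on smooth spaces.

\begin{lemma}[{\cite{cms}, \cite[Part II, Theorem 1.7]{st}, \cite[Chapters 14, 17]{vi}}]\label{smooth}
Let $(\M,\dist,\m)$ be a weighted Riemannian space.
\begin{itemize}
\item[(i)] It satisfies $\CDc(K,N)$ if and only if $\Ric^N\ge K$ on $\M$.
\end{itemize}
Now let $N>1$ and let $\Omega\subset\M$ be open.
\begin{itemize}
\item[(ii)] Suppose $\Ric^N\ge K$ on $\Omega$. Let $\nu$ be an optimal path measure concentrated on geodesics in $\Omega$, with $(e_0)_*\nu$ and $(e_1)_*\nu$ absolutely continuous and compactly supported. Then each $(e_t)_*\nu$ has a density $\rho_t$, and for all $t\in(0,1)$ and $N'\ge N$,
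\begin{equation}\label{point}
\rho_t(\gamma_t)^{-1/N'}\ge\tau^{(1-t)}_{K,N'}(|\dot\gamma|)\,\rho_0(\gamma_0)^{-1/N'}+\tau^{(t)}_{K,N'}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-1/N'}\qquad\nu\text{-a.e.}
\end{equation}
\item[(iii)] If the requirement defining $\CDc(K,N)$ is met for all pairs of measures with compact support in $\Omega$, then $\Ric^N\ge K$ on $\Omega$.
\end{itemize}
\end{lemma}

Parts (ii) and (iii) are what the usual proof of (i) establishes, and \cite{bs} uses them as well. Since they are seldom stated with an open set $\Omega$, we recall that proof in the appendix. The second group of facts is volume comparison.

\begin{lemma}[{\cite[Part II, Theorem 2.3, Corollary 2.6]{st}, \cite[Chapter 11]{bc}}]\label{volume}
\leavevmode
\begin{itemize}
\item[(i)] (Bishop--Gromov, Bonnet--Myers) In a $\CDc(\kappa(N-1),N)$ space with $N>1$, the quotient $\m(\overline B_r(x))\big/\int_0^r\sk^{N-1}$ is nonincreasing in $r\in\overline I\setminus\{0\}$ for every $x$. If $\kappa>0$, the diameter is at most $\pi/\sqrt\kappa$.
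\item[(ii)] (Bishop) A complete connected Riemannian manifold of dimension $n\ge2$ with $\Ric\ge n-1$ and volume at least $\vol(\s^n)$ is isometric to the unit sphere $\s^n$.
\end{itemize}
\end{lemma}

\section{Geodesics in Cones over Weighted Riemannian Spaces}

The cone over a weighted Riemannian space is a complete geodesic space. In the \emph{punctured cone} $\Co:=\M\times I$, lengths of curves are those of the Riemannian metric
$$\og=dr^2+\sk(r)^2g,$$
see \cite[Sections 3.6 and 10.2]{bbi}. We write $\mathsf O$ for the vertex at $r=0$. The cone over $\s^n$ is the space form of curvature $\kappa$, written in polar coordinates around $\mathsf O$.

\begin{proof}[Proof of Theorem \ref{alt}]
Suppose first that $\dist(x,y)<\pi$ for all $x,y\in\M$. For $s,t\in I$, the law of cosines shows that the third side of the model triangle increases strictly with the enclosed angle. At the angle $\pi$ it is at most $s+t$. Hence
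$$\od((x,s),(y,t))<s+t=\od((x,s),\mathsf O)+\od(\mathsf O,(y,t)),$$
so no geodesic between points of $\Co$ meets $\mathsf O$. If $\kappa>0$, the isometry $r\mapsto\pi/\sqrt\kappa-r$ gives the same for the other vertex. This is (a).

Now suppose that $\dist(x,y)=\pi$ for some $x,y$. To obtain (b) we show that $N=n$, that $V$ is constant and that $\M=\s^n$. By Lemma \ref{smooth}(i) we have $\Ric^N\ge N-1$. In particular $N\ge n$, and $V$ is constant if $N=n$. If $N=1$, then $\M$ is a circle of diameter $\pi$ with constant weight, and we are done.

Let $N>1$. The balls $B_r(x)$ and $\overline B_{\pi-r}(y)$ are disjoint, and $\overline B_\pi(y)=\M$. So Lemma \ref{volume}(i) gives
\begin{equation}\label{balls}
\frac{\m(B_r(x))}{\m(\M)}\le1-\frac{\m(\overline B_{\pi-r}(y))}{\m(\overline B_\pi(y))}
\le1-\frac{\int_0^{\pi-r}\sin^{N-1}}{\int_0^\pi\sin^{N-1}}
=\frac{\int_0^r\sin^{N-1}}{\int_0^\pi\sin^{N-1}}.
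\end{equation}
As $r\to0$, the left side is asymptotic to a positive multiple of $r^n$ and the right side to a positive multiple of $r^N$. Thus $N\le n$. It follows that $N=n$, that $V$ is constant and that $\Ric\ge n-1$. Since $\vol(B_r(x))\sim\vol(\s^{n-1})\,r^n/n$, comparing the leading coefficients in (\ref{balls}) now yields
$$\vol(\M)\ge\vol(\s^{n-1})\int_0^\pi\sin^{n-1}=\vol(\s^n).$$
By Lemma \ref{volume}(ii), $\M=\s^n$.
\end{proof}

\begin{remark}
The proof uses that small balls in $\M$ look Euclidean. The alternative fails for singular bases, such as $[0,\pi]$ with the measure $\sin^{N-1}\theta\,d\theta$. The almost-everywhere statements of \cite[Theorems 2.3 and 3.3]{bs} remain valid for such bases. We neither use nor reprove them.
\end{remark}

\section{Ricci Bounds for Cones over Weighted Riemannian Spaces}

The next identity is known, see \cite[Lemmas 2.4 and 3.5]{bs} and \cite{ka}. With the second expression in (\ref{ricN}), its proof takes a few lines. Bars refer to $(\Co,\og,\om)$, and tensors on $\M$ are pulled back to $\Co$.

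\begin{lemma}\label{curv}
For $N>n$,
\begin{equation}\label{identity}
\overline{\Ric}^{N+1}-\kappa N\,\og=\Ric^N-(N-1)\,g.
\end{equation}
For every $N\ge1$, the bound $\overline{\Ric}^{N+1}\ge\kappa N$ on $\Co$ is equivalent to the bound $\Ric^N\ge N-1$ on $\M$.
\end{lemma}

\begin{proof}
Write $f=\sk(r)$, so that $f''=-\kappa f$ and $f'^2=1-\kappa f^2$. For a function $u$ on $\M$, the standard formulas for the warped product $\og=dr^2+f^2g$ \cite[7.35 and 7.43]{on} read
\begin{align}
\overline{\Ric}&=\Ric-n\tfrac{f''}{f}\,dr^2-\big(ff''+(n-1)f'^2\big)g=\Ric-(n-1)g+\kappa n\,\og,\label{plain}\\
\overline{\Hess}\,f&=f''dr^2+ff'^2g=f\,(g-\kappa\,\og),\nonumber\\
\overline{\Hess}\,u&=\Hess\,u-\tfrac1f\,(df\otimes du+du\otimes df).\nonumber
\end{align}
Let $N>n$ and $\m=u^{N-n}\vol$. Then $\om=(fu)^{N-n}\,\overline{\vol}$. In the product rule for $\overline{\Hess}(fu)$ the mixed terms cancel, which leaves
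$$\frac{\overline{\Hess}(fu)}{fu}=\frac{\Hess\,u}{u}+g-\kappa\,\og.$$
Subtracting $N-n$ times this equation from (\ref{plain}) gives (\ref{identity}), and with it the equivalence.

If $N=n$, then $\om=e^{-V}\overline{\vol}$. Both bounds require $V$ to be constant, and then they are equivalent by (\ref{plain}). If $N<n$, both fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{smooth} is stated for complete manifolds, so we first stretch the ends of $\Co$. Exhaust $I$ by relatively compact open intervals $I_1\subset I_2\subset\dots$ and put
$$\Omega_j:=\M\times I_j,\qquad g_j:=h_j(r)^2dr^2+\sk(r)^2g.$$
Here $h_j\ge1$ is smooth, equals $1$ on $I_j$, and has divergent integral at both ends of $I$. Then $(\Co,g_j,\om)$ is a weighted Riemannian space. Its metric tensor agrees with $\og$ on $\Omega_j$, and its distance satisfies $\dist_j\ge\od$.

\medskip

$(i)\Rightarrow(ii)$: In case (b) of Theorem \ref{alt} the cone is smooth with Ricci curvature $\kappa n$, and Lemma \ref{smooth}(i) applies. So assume (a). By Lemmas \ref{smooth}(i) and \ref{curv}, $\overline{\Ric}^{N+1}\ge\kappa N$ on $\Co$.

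Let $\nu$ be an optimal path measure joining two absolutely continuous probability measures on $\oM$ with finite second moments. Let $\nu_j$ be its restriction to the geodesics contained in $\Omega_j$. The vertices are $\om$-null, so by (a) almost every geodesic is a compact subset of $\Co$. Hence $\nu_j\uparrow\nu$.

Passing from $\od$ to $\dist_j$ preserves the lengths of curves in $\Omega_j$ and decreases no distance. So $\nu_j$ is concentrated on $\dist_j$-geodesics and, once normalized, is optimal for $\dist_j$ too. Its marginals have compact support because $\M$ is compact. By Lemma \ref{smooth}(ii), the measures $(e_t)_*\nu_j$ have densities $\rho_{j,t}$ which satisfy (\ref{point}) $\nu_j$-a.e., with $K=\kappa N$ and any $N'\ge N+1$. The normalization plays no role, since (\ref{point}) is homogeneous.

As $j\to\infty$, the functions $\rho_{j,t}$ increase $\om$-a.e.\ to a density $\rho_t$ of $(e_t)_*\nu$. Therefore (\ref{point}) holds for $\nu$ itself. Integrating it against $\nu$ gives (\ref{CD}) with $\mathsf q=(e_0,e_1)_*\nu$.

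\medskip

$(ii)\Rightarrow(i)$: Let $p\in\Omega_j$. Between points of a sufficiently small ball around $p$, the cone and $(\Co,g_j,\om)$ have the same distances and the same geodesics. Applying Lemma \ref{smooth}(iii) to these balls gives $\overline{\Ric}^{N+1}\ge\kappa N$ on $\Co$. By Lemma \ref{curv} we get $\Ric^N\ge N-1$, so $\M$ satisfies $\CDc(N-1,N)$. For $N>1$ this implies $\diam(\M)\le\pi$ by Lemma \ref{volume}(i), which also proves the last sentence of the theorem.

For $N=1$, the bound $\Ric^1\ge0$ says that $\M$ is a circle or a line, of length $\ell\le\infty$, and that $V$ is constant, say $V=0$. Fix $R\in I$ and let $p=(x,s)$ with $0<s<R$. Near $p$ the cone is a smooth surface with its area measure, so $\om(\overline B_r(p))/\int_0^r\sk\to2\pi$ as $r\to0$. Lemma \ref{volume}(i), applied to the cone, gives
$$\ell\int_0^{R-s}\sk=\om(B_{R-s}(\mathsf O))\le\om(\overline B_R(p))\le2\pi\int_0^R\sk.$$
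Letting $s\to0$ we obtain $\ell\le2\pi$, that is, $\diam(\M)\le\pi$.
\end{proof}

\begin{remark}
For $N=1$ one may also admit a compact interval of length $\ell$ as the base. If $V$ is constant and $\ell\le\pi$, the cone is a convex sector of the model plane and so satisfies $\CDc(\kappa,2)$. For the converse, argue as above with $x$ an endpoint of the interval. This replaces $2\pi$ by $\pi$.
\end{remark}

\subsection*{Appendix: The Local Form of the Smooth Theory}

We recall the classical proof of parts (ii) and (iii) of Lemma \ref{smooth}, following \cite{cms,st,vi}, so that one can see that only the curvature on $\Omega$ enters.

Let $\psi$ have a second order expansion at $x$, and put $\gamma_t=\exp_x(t\nabla\psi(x))$. In a parallel orthonormal frame along $\gamma$, let $A_t$ solve the Jacobi equation $A''+RA=0$ with $A_0=\mathrm{Id}$ and $A_0'=\Hess\,\psi(x)$. The weighted Jacobian of $\exp(t\nabla\psi)$ at $x$ is $J_t=e^{V(x)-V(\gamma_t)}\det A_t$. While $A$ is invertible, $B=A'A^{-1}$ is symmetric and $B'+B^2+R=0$. Writing $V'$ for the derivative of $V(\gamma_t)$, we obtain
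\begin{equation}\label{jac}
(\log J)'=\operatorname{tr}B-V',\qquad-(\log J)''=\operatorname{tr}B^2+(\Ric+\Hess\,V)(\dot\gamma,\dot\gamma).
\end{equation}

(ii) By \cite{mc} and \cite[Sections 4--6]{cms}, with no assumption on curvature, each $(e_t)_*\nu$ is absolutely continuous and $\nu$-a.e.\ geodesic has the above form, with $A$ invertible on $[0,1]$ and $\rho_0(\gamma_0)=\rho_t(\gamma_t)J_t$. Since $\Ric^N\ge K$ implies $\Ric^{N'}\ge K$, it suffices to treat $N'=N$.

Take the first frame vector along $\dot\gamma$, so that $R_{11}=0$. Split $\log J=\alpha+\beta$ with $\alpha'=B_{11}$. Then $-\alpha''=\sum_iB_{1i}^2\ge\alpha'^2$. As $\gamma$ lies in $\Omega$, formula (\ref{jac}) and the Cauchy--Schwarz inequality give
$$-\beta''\ge\sum_{i\ge2}B_{ii}^2+\frac{V'^2}{N-n}+K|\dot\gamma|^2\ge\frac{\beta'^2}{N-1}+K|\dot\gamma|^2,$$
where the term with $V'$ is absent if $N=n$. Thus $a=e^\alpha$ is concave, and $b=e^{\beta/(N-1)}$ satisfies $b''+\frac{K|\dot\gamma|^2}{N-1}\,b\le0$. So $a$ and $b$ lie above the solutions of the corresponding equations with the same boundary values. H\"older's inequality for $J^{1/N}=a^{1/N}b^{1-1/N}$ then gives
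$$J_t^{1/N}\ge\tau^{(1-t)}_{K,N}(|\dot\gamma|)\,J_0^{1/N}+\tau^{(t)}_{K,N}(|\dot\gamma|)\,J_1^{1/N},$$
which is (\ref{point}).

(iii) Given $x\in\Omega$, $v\in T_x\M$ and $c\in\R$, choose $\psi\in C_c^\infty(\Omega)$ with $\nabla\psi(x)=v$ and $\Hess\,\psi(x)=c\,\mathrm{Id}$. For small $\epsilon$, the diffeomorphisms $\exp(t\nabla\psi)$, $0\le t\le2\epsilon$, describe the unique optimal transport from the uniform distribution on $B_\delta(x)$ to its image \cite[Theorem 13.5]{vi}, \cite{mc}. Apply (\ref{CD}) at the midpoint and let $\delta\to0$. This gives
$$J_\epsilon^{1/N}\ge\tau^{(1/2)}_{K,N}(2\epsilon|v|)\big(J_0^{1/N}+J_{2\epsilon}^{1/N}\big),
\qquad\text{where}\quad\tau^{(1/2)}_{K,N}(2\epsilon|v|)=\frac12+\frac{K|v|^2}{4N}\epsilon^2+o(\epsilon^2).$$
Hence $(J^{1/N})''(0)\le-K|v|^2/N$. By (\ref{jac}) this means
$$(\Ric+\Hess\,V)(v,v)\ge K|v|^2+\tfrac1N\big(nc-dV(v)\big)^2-nc^2.$$
Taking $v=0$ shows that $N\ge n$. If $N>n$, the choice $c=-dV(v)/(N-n)$ gives $\Ric^N(v,v)\ge K|v|^2$. If $N=n$, letting $c\to\pm\infty$ shows that $dV=0$ on $\Omega$, and then $\Ric\ge K$ there.

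\end{document}
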